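# The Erdős–Ko–Rado theorem for perfect matchings of the hypercube and of bipartite expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of perfect matchings of a graph is *$t$-intersecting* if any two of its members share at least $t$ edges. It is *canonical* if it consists of all perfect matchings through $t$ fixed edges. We prove that, for large $d$, every largest intersecting family of perfect matchings of the hypercube $Q_d$ is canonical. For $t\le cd/\log d$, every largest $t$-intersecting family in $Q_d$ contains a canonical family, and any further member has most of its edges parallel. We also prove that every largest $t$-intersecting family is canonical, for $t\le cd/\log d$, in each $d$-regular bipartite expander on $2n$ vertices with $d\ge C\log n$.

## 1. Introduction and Preliminaries

In this paper we prove versions of the Erdős–Ko–Rado (EKR) theorem for the perfect matchings of sparse graphs. The model for such results dates from 1961.

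**Theorem 1.1 (EKR [6]).** *If $n$ is large in terms of $k$ and $t$, then a $t$-intersecting family of $k$-subsets of an $n$-set has at most $\binom{n-t}{k-t}$ members. Only the family of all $k$-sets through a fixed $t$-set has this size.*

In 1977, Deza and Frankl [3] proved the analogous bound for intersecting perfect matchings of $K_{n,n}$, that is, for permutations. In 2011, Ellis, Friedgut and Pilpel [5] extended it to fixed $t$ and large $n$. The range of $t$ was later widened in [17, 18], and in 2026 Keller, Kupavskii, Lifshitz and Sheinfeld [16] settled all $t$ for large $n$. For the complete graph, the case $t=1$ is due to Meagher and Moura [20], with an algebraic proof by Godsil and Meagher [9]. Lindzey [19] treated fixed $t$ in large complete graphs, and Fallat, Meagher and Shirazi [7] treated $t=2$ in all of them.

Each of these results concerns a complete or complete bipartite graph. Fallat, Meagher and Shirazi asked what happens in other graphs. They singled out the hypercube, noting that its perfect matchings are hard even to count. A similar question for spanning trees is studied in [2]. We know of no earlier EKR theorem for the perfect matchings of the hypercube or of sparse expanders.

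Here we answer their question for all large hypercubes when $t=1$: the largest intersecting families are exactly the canonical ones. For $t\le cd/\log d$ we determine the largest families up to a negligible set of exceptional matchings (Theorem 5.10). For bipartite expanders of at least logarithmic degree we obtain the exact result in the same range of $t$ (Theorem 4.4).

The usual way to find two disjoint members of a well-spread family is to colour the edges red and blue at random and find a member of each colour. This breaks down in $Q_d$, where each colour class has an isolated vertex with probability tending to $1-1/\mathrm e$. We treat the two matchings differently. One of them is hidden in a sparse random subgraph of large minimum degree. We then show that this subgraph is essentially no harder for the other matching to avoid than a set of independent random edges.

Section 2 gives background on spread families and alternating cycles. In Section 3 we reduce the EKR problem to four conditions on a random perfect matching, using the spread approximation method of Kupavskii and Zakharov [18]. The conditions are verified for expanders in Section 4 and for the hypercube in Section 5. We end with some open problems.

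## 2. Background on Perfect Matchings

Throughout, $G$ is a $d$-regular bipartite graph with sides $U$ and $U'$ of size $n$, and $d$ is large. Logarithms are natural. Let $\Omega$ be the set of perfect matchings of $G$ and $\mu$ the uniform probability measure on $\Omega$. We write $M(x)$ for the partner of $x$ in $M$, and $V(S)$ for the set of vertices covered by an edge set $S$. For a family $\mathcal F$, put
$$\mathcal F[S]=\{M\in\mathcal F:S\subseteq M\},\qquad \mathcal F(S)=\{M\setminus S:M\in\mathcal F[S]\}.$$
The canonical $t$-intersecting families are the sets $\Omega[T]$ with $|T|=t$. Let $\mu(S)=\mu(\Omega[S])$ and $m_t=\max_{|T|=t}\mu(T)$. By considering the edges at $t$ given vertices of $U$, we see that $m_t\ge d^{-t}$.

We use the van der Waerden inequality in the following form. It comes from Gurvits's capacity bound [12] and the weighted AM–GM inequality.

**Theorem 2.1.** *Let $H$ be a bipartite graph with sides of size $n$, and let $b_f\ge0$ be edge weights with sum $1$ at every vertex. Then $H$ has at least $\mathrm e^{-n}\prod_f b_f^{-b_f}$ perfect matchings. In particular, $|\Omega|\ge(d/\mathrm e)^n$.*

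### 2.1. Spread families

A nonempty family $\mathcal R$ is *$r$-spread* if $|\mathcal R[Z]|\le r^{-|Z|}|\mathcal R|$ for all $Z$. An *$r$-core* of a nonempty family $\mathcal F$ is a set $S$ maximizing $r^{|S|}|\mathcal F[S]|$. For such a set, $\mathcal F(S)$ is $r$-spread and $|\mathcal F|\le r^{|S|}|\mathcal F[S]|$.

The next result is the spread lemma of [1], as sharpened by Tao. It is [18, Theorem 4] with $\delta=2^{10}/r$.

**Theorem 2.2.** *Let $\mathcal R$ be an $r$-spread family of sets of size at most $n$. A uniformly random subset of the ground set contains a member of $\mathcal R$ with probability at least $1-n2^{-\lfloor r/2^{11}\rfloor}$.*

### 2.2. Alternating cycles

Random alternating walks were used to study perfect matchings of expanders in [4, 10]. We need a version with explicit weights.

Fix $M\in\Omega$. The *alternating walk* on $U$ moves from $x$ by choosing a uniformly random edge $xy$ and going to $M(y)$. The step *uses* $xy$, and it is a *pause* if $xy\in M$. The transition matrix $P$ is doubly stochastic. Hence the largest entry $p_h$ of $P^h$ does not increase with $h$. We shall choose a multiple $\ell$ of $6$ such that, for every $M$,
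$$|nP^h(x,y)-1|\le 1/10\qquad\text{whenever }h\ge\ell/3.\tag{1}$$

A *cycle rooted at $u\in U$* is a cycle $\gamma=u_0v_1u_1\cdots u_{j-1}v_ju_j$ with $u_0=u_j=u$, $j\geq 2$ and all $v_iu_i\in M$. Its *new edges* are the edges $u_{i-1}v_i$. These are a first edge, a last edge and $j-2$ *inner* edges. Its *weight* is
$$\omega(\gamma)=n\binom{\ell}{j-2}d^{-\ell}.$$
This is $n$ times the probability that $\ell$ steps of the walk from $u_1$ trace $u_1,\dots,u_{j-1}$, with pauses allowed. By (1), the cycles with given first and last edges have total weight at most $2$.

The reverse of $\gamma$ is a cycle for $M\triangle\gamma$ with the same root and the same weight. Its first edge is $uM(u)$. All our double counting uses this bijection.

Let $uv\in M$ with $u\in U$. Let $A$ and $B$ be nonempty sets of edges outside $M$, at $u$ and at $v$ respectively. Let $A^*$ be the set of vertices reached from $u$ by a step using an edge of $A$, and let $B^*$ be the set of ends in $U$ of the edges of $B$. The *forward walk* starts uniformly in $A^*$ and has matrix $P$. The *backward walk* starts uniformly in $B^*$ and has matrix $P^{\mathsf T}$. Define a measure on walks with $x_0\in A^*$ and $x_\ell\in B^*$ by
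$$\nu(x_0,\dots,x_\ell)=\frac{n}{|A||B|}\prod_{i=1}^{\ell}P(x_{i-1},x_i).$$
By (1), its total mass is at least $9/10$, and it has the following property.

$(*)$ *Under $\nu$, the first $2\ell/3$ steps have at most twice the law of the forward walk. The last $2\ell/3$ steps, read in reverse, have at most twice the law of the backward walk.*

A walk that avoids $u$ and never returns to a vertex it has left determines a cycle rooted at $u$. Each cycle $\gamma$ with first edge in $A$ and last edge in $B$ receives mass $\omega(\gamma)/(|A||B|)$ in this way.

**Lemma 2.3.** *Let $T\subseteq M\setminus\{uv\}$ and $\rho_h=\min\{p_h,\,1/\min(|A|,|B|)\}$. Suppose that in both the forward and the backward walk, each event $x_i=x_{i+2}\ne x_{i+1}$ has probability at most $\beta$. Put*
$$\theta=\sum_{h=0}^{\ell}(|T|+1+h)\rho_h+\ell\beta+\ell\sum_{h=3}^{\ell}p_h .$$
*Then the cycles that avoid $V(T)$, with first edge in $A$ and last edge in $B$, have total weight at least $(9/10-6\theta)|A||B|$.*

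*Proof.* At time $h$, either walk is at a given vertex with probability at most $\rho_h$. By $(*)$, the walks that visit $V(T)\cup\{u\}$ have mass at most $4(|T|+1)\sum_h\rho_h$.

A walk that returns to a vertex it has left has $x_i=x_{i'}\ne x_{i+1}$ for some $i'\ge i+2$. By $(*)$, the pairs with $i'\le2\ell/3$ or $i\ge\ell/3$ contribute at most $4\ell(\beta+\sum_{h\ge3}p_h)$. For any other pair, $i'-i\ge\ell/3$. Applying (1) to the steps between $i$ and $i'$ gives $\nu(x_i=x_{i'})\le2\rho_h$, where $h=i+\ell-i'$. Each $h$ arises from at most $h+1$ pairs. So the total mass excluded is at most $6\theta$. ∎

**Lemma 2.4.** *Let $e=uv\notin T$ and $\mathcal G\subseteq\Omega[T\cup\{e\}]$. Suppose that for every $M\in\mathcal G$, the cycles rooted at $u$ that avoid $V(T)$ have weight at least $d^2/4$. Then $\mu(\mathcal G)\le8\mu(T)/d$.*

*Proof.* Reversing such a cycle gives a cycle with first edge $e$ for some member of $\Omega[T]$. For each member of $\Omega[T]$, those cycles have weight at most $2d$. ∎

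## 3. Spread Approximation Approach

Let $C_0\ge10$ and $\eta>0$ be constants, and put $\tau=\mathrm e^{5C_0^2}$ and $r=d/\tau$. Call a matching *small* if it has at most $d/(C_0\log d)$ edges. Fix a set of perfect matchings, which we call *ordinary*. Consider the following conditions.

**(A)** $\mu(S)\le(C_0/d)^{|S|}$ for every matching $S$.

**(B)** If $T$ is small, $\mu(T)\ge\mathrm e^{-d}$ and $e\notin T$, then $\mu(T\cup\{e\})\le C_0\mu(T)/d$.

**(C)** If $\mathcal R$ is an $r$-spread family of matchings of equal size, then the perfect matchings that meet every member of $\mathcal R$ have measure at most $\mathrm e^{-\eta d}$.

**(D)** Let $T$ be small and let $\mathcal B$ be a family of ordinary perfect matchings. Let $\mathcal N_j$ be the set of $M\in\Omega[T]$ such that $|(M\cap M^*)\setminus T|\le j$ for some $M^*\in\mathcal B$. Then $|\mathcal N_{j+1}|\le\mathrm e^{C_0d}|\mathcal N_j|$ for all $j\ge0$.

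**Theorem 3.1.** *There is $c=c(C_0,\eta)>0$ with the following property. Suppose that (A)–(D) hold and $1\le t\le cd/\log d$. Let $\mathcal F$ be $t$-intersecting with $\mu(\mathcal F)\ge m_t$. Then there is a matching $T$ with $t$ edges such that the set $\mathcal B$ of ordinary members of $\mathcal F\setminus\Omega[T]$ either is empty or satisfies $|\Omega[T]\setminus\mathcal F|>2|\mathcal B|$.*

*Proof.* Put $q=\lfloor2t+\log d\rfloor$. We choose $c$ so that matchings with $q$ edges are small and $d^{-q-t-1}\ge4\mathrm e^{-\eta d}$.

**Step 1: the cores.** Let $\mathcal F'\subseteq\mathcal F$ have measure at least $m_t/d\geq d^{-t-1}$, and let $S$ be an $r$-core of $\mathcal F'$. A member of $\mathcal F$ that is disjoint from some member of $\mathcal F'(S)$ must have at least $t$ edges in $S$. By (C), this applies to at least half of $\mathcal F'$. So some $t$-subset $T$ of $S$ has $\mu(\mathcal F'[T])\ge2^{-|S|-1}d^{-t-1}$. The maximality of $S$ and (A) give
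$$r^t2^{-|S|-1}d^{-t-1}\le r^{|S|}\mu(S)\le(C_0/\tau)^{|S|}.$$
Hence $\tau^{|S|/2}\le2d\tau^t$, so $|S|\le q$. It follows that $\mu(\mathcal F'[S])\ge d^{-q-t-1}\ge4\mathrm e^{-\eta d}$.

Starting from $\mathcal F$, repeatedly remove such a piece $\mathcal F'[S]$ until the remainder has measure less than $m_t/d$. The cores obtained form a $t$-intersecting family. Indeed, let $S$ and $S'$ be two of them. By spreadness, at most a fraction $q/r\le1/2$ of the piece of $S'$ meets $S\setminus S'$. By (C), one of its other members meets some member of the piece of $S$ only inside $S$. These two matchings meet only in $S\cap S'$, so $|S\cap S'|\geq t$.

**Step 2: a common $t$-set.** We use the peeling argument of [18]. By (B), we have $m_{t+i}\le(C_0/d)^im_t$ for $t+i\le q$.

Call a $t$-intersecting family *reduced* if no member contains another, and no member can be replaced by a proper subset without destroying the $t$-intersecting property. Any $t$-intersecting family can be reduced by shrinking members and discarding supersets. Let $\mathcal T_{q-t}$ be a reduction of the family of cores. For $i=q-t,\dots,1$, let $\mathcal W_i$ consist of the members of $\mathcal T_i$ of size $t+i$, and let $\mathcal T_{i-1}$ be a reduction of $\mathcal T_i\setminus\mathcal W_i$.

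If $Y$ is a proper subset of a member of $\mathcal T_i$, then some $Z\in\mathcal T_i$ has $|Z\cap Y|=t-a$ with $a\ge1$. Each member containing $Y$ contains $a$ elements of $Z\setminus Y$, and there are at most $\binom{i+a}{a}\le(i+1)^a$ choices for these. By induction, a $t$-set lies in at most $(i+1)^i$ members of $\mathcal W_i$. Every member of $\mathcal W_i$ contains a $t$-subset of any fixed member, so
$$|\mathcal W_i|\le\binom{t+i}{t}(i+1)^i\le(2\mathrm eq)^i.$$
Thus the perfect matchings containing a member of some $\mathcal W_i$ have measure at most $\sum_{i\ge1}(2\mathrm eqC_0/d)^im_t=o(m_t)$.

Suppose that $\mathcal T_{q-t}$ is not a single $t$-set. Then either $\mathcal T_0$ is empty, or there is a largest $i$ for which $\mathcal T_{i-1}$ is a single $t$-set $T$. In the second case, some $Z\in\mathcal T_i$ does not contain $T$. Every member of $\mathcal T_i\setminus\mathcal W_i$ then contains $T$ and an edge of $Z\setminus T$, which accounts for measure at most $qm_{t+1}=o(m_t)$. In both cases $\mu(\mathcal F)=o(m_t)$, a contradiction.

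So all the cores contain one $t$-set $T$. Therefore $\mu(\mathcal F\setminus\Omega[T])<m_t/d$ and $\mu(T)\ge m_t/2$.

**Step 3: the remaining members.** Suppose that $\mathcal B\ne\emptyset$. Some edge of $T$ is missing from every member of a subfamily $\mathcal B'$ with $|\mathcal B'|\ge|\mathcal B|/t$. Let $S$ be an $r$-core of $\mathcal B'$. By (A),
$$\mu(\mathcal B)\le t(C_0/\tau)^{|S|}.$$
Define $\mathcal N_j$ as in (D) for $\mathcal B'$. Then $\mathcal N_0\subseteq\Omega[T]\setminus\mathcal F$.

Put $j=\lfloor2C_0|S|/d\rfloor$. By (B) and Markov's inequality, at least half of $\Omega[T]$ has at most $j$ edges in $S\setminus T$. Applying (C) to $\mathcal B'(S)$ gives $\mu(\mathcal N_j)\ge\mu(T)/2-\mathrm e^{-\eta d}\ge m_t/6$.

If $j=0$, we are done, because $\mu(\mathcal B)<m_t/d$. Otherwise $d\le2C_0|S|$, so $12td^t\le\mathrm e^{d}\le\mathrm e^{2C_0|S|}$. Then (D) gives
$$\mu(\mathcal N_0)\ge\mathrm e^{-2C_0^2|S|}d^{-t}/6\ge2t\,\mathrm e^{-(2C_0^2+2C_0)|S|}>2\mu(\mathcal B).\qquad∎$$

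## 4. Bipartite Expanders

In this section the second largest eigenvalue of $G$ is at most $(1-\varepsilon)d$, where $0<\varepsilon\le1/2$, and $d\ge C\log n$. Every perfect matching is ordinary. Implied constants depend only on $\varepsilon$. We take $C_0$ large in terms of $\varepsilon$, and then $C$ large in terms of $C_0$.

Let $J$ be the matrix with all entries $1/n$. For every $M$ we have $\|P-J\|\le1-\varepsilon$, so (1) holds with $\ell=6\lceil(4/\varepsilon)\log n\rceil$. The rows and columns of $P-J$ have length at most $d^{-1/2}$. Therefore
$$p_h\le 1/n+(1-\varepsilon)^{h-2}/d\qquad(h\ge1).$$

**Lemma 4.1.** *Let $T\subseteq M$ be small, let $u\in U\setminus V(T)$, and let $X$ be any matching. The cycles rooted at $u$ that avoid $V(T)$ and have no new edge in $X$ have weight at least $d^2/4$.*

*Proof.* Apply Lemma 2.3 with $\beta=p_2$, taking for $A$ and $B$ all edges at $u$ and at $M(u)$ that lie outside $M\cup X$. Then $\theta=O((|T|+\ell)(1/d+\ell/n))$. Since $d/\log d\le n/\log n$, this is as small as we wish when $C_0$ and $C$ are large. By $(*)$, the walks using an edge of $X$ have mass at most $2\ell/d$. So the weight is at least $(d-2)^2/2$. ∎

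**Lemma 4.2.** *Let $S$ be a matching with $s$ edges, let $M\in\Omega$, and let $0<a\le\varepsilon/2$. The cycles whose first edge is in $S$, and which have exactly $i$ new edges in $S$, have total weight at most*
$$O(sd)\,(ad)^{1-i}\exp(O(as\ell/n)).$$

*Proof.* Let $E$ be the $0$–$1$ matrix of the steps that use an edge of $S\setminus M$. It has at most one nonzero entry in each row and column. The weight in question is at most
$$(ad)^{1-i}\,nd\,\operatorname{tr}\big(E(P+aE)^{\ell+1}\big).$$

Write $P+aE=J+D$. Then $\|D\|\le\lambda:=1-\varepsilon/2$. Let $w$ be the constant unit vector and put $\sigma=s/n$. The vectors $Ew$ and $E^{\mathsf T}w$ have length at most $\sqrt\sigma$, and $w$ is annihilated by $P-J$ on both sides. Hence
$$|w^{\mathsf T}D^hw|\le a\sigma\lambda^{h-2}\quad(h\ge1),\qquad |w^{\mathsf T}D^{h}ED^{h'}w|\le\sigma\lambda^{h+h'-2}\quad(h,h'\ge0).$$

Expand $(J+D)^{\ell+1}$ into words. The word without $J$ contributes at most $s\lambda^{\ell+1}\le\sigma$ to the trace. Any other word contributes one factor of the second kind, from its initial and final runs of $D$, and one factor of the first kind for each interior run. Summing over the positions and lengths of the runs bounds the trace by $O(\sigma)(1+O(a\sigma))^{\ell+1}$. ∎

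**Theorem 4.3.** *Conditions (A)–(D) hold, with $\eta=1/(2\tau)$.*

*Proof.* (A) Let $|S|=s$, and let $\Omega_x$ be the set of perfect matchings with exactly $x$ edges in $S$. Take $M\in\Omega_x$ with $x\ge1$. Consider the cycles that are rooted at an end of an edge of $S\cap M$ and have no new edge in $S$. By Lemma 4.1 they have weight at least $xd^2/4$. Let $i\ge1$ denote the number of edges of $S$ on such a cycle, and put $i_0=x\ell/(64n)$.

Cycles with fewer than $\ell/2$ new edges require more than $\ell/2$ pauses, so their weight is at most $n^2d^22^\ell d^{-\ell/2}\le d^2/16$. Every other cycle has at least $\ell/2$ possible roots, and all rooted cycles together have weight at most $2nd^2$. So the longer cycles with $i\le i_0$ contribute at most $4i_0nd^2/\ell=xd^2/16$. Consequently there is an $i>i_0$ whose cycles have weight at least $2^{-i}xd^2/8$, on average over $\Omega_x$.

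Reverse these cycles and apply Lemma 4.2 with $a=\varepsilon x/(2s)$. Since $as\ell/n=O(i)$, we obtain
$$|\Omega_x|\le\Big(\frac{C_1s}{xd}\Big)^i|\Omega_{x-i}|,$$
where $C_1$ depends only on $\varepsilon$. Iterating from $x=s$ down to $0$ gives
$$\mu(S)\le(C_1/d)^s\prod_{y=1}^s(s/y)\le(\mathrm eC_1/d)^s.$$

(B) This follows from Lemmas 4.1 and 2.4.

(C) Suppose that the family $\mathcal F$ of perfect matchings meeting every member of $\mathcal R$ has measure greater than $\mathrm e^{-\eta d}$. By (A), an $r$-core $S$ of $\mathcal F$ has $|S|\le\eta d=r/2$. At least half of the members of $\mathcal R$ avoid $S$, and they form an $(r/2)$-spread family. Colour the edges red and blue at random. Since $d\geq C\log n$, Theorem 2.2 shows that with positive probability one of these members is red and some member of $\mathcal F(S)$ is blue. This contradicts the definition of $\mathcal F$.

(D) Let $M\in\mathcal N_{j+1}\setminus\mathcal N_j$, with witness $M^*$. Apply Lemma 4.1 with $X=M^*$, at an edge of $(M\cap M^*)\setminus T$. Each of these cycles turns $M$ into a member of $\mathcal N_j$. The cycles of any one matching have weight at most $2nd^2$, so $|\mathcal N_{j+1}|\le(1+8n)|\mathcal N_j|$. ∎

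A largest $t$-intersecting family has $|\mathcal F|\ge|\Omega[T]|$, so the second alternative of Theorem 3.1 is impossible here. This proves our first result.

**Theorem 4.4.** *For each $\varepsilon>0$ there are $C,c>0$ with the following property. Let $G$ be a $d$-regular bipartite graph on $2n$ vertices, with second largest eigenvalue at most $(1-\varepsilon)d$ and with $d\ge C\log n$. If $1\le t\le cd/\log d$, then every largest $t$-intersecting family of perfect matchings of $G$ is canonical.*

## 5. The Hypercube

Now let $G=Q_d$, so that $n=2^{d-1}$. The *direction* of an edge is the coordinate in which its ends differ. A perfect matching is *nearly parallel* if more than $3n/4$ of its edges have the same direction, and *ordinary* otherwise. At most $d2^nd^{n/4}\le d^{0.3n}$ perfect matchings are nearly parallel. We verify (A)–(D) with $C_0=400$ and $\eta=1$.

### 5.1. Spreadness and the alternating walk

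The first lemma is a chessboard estimate in the sense of [8]. See [22] for reflection positivity in dimer models.

**Lemma 5.1.** *Every matching $S$ satisfies $\mu(S)\le(\mathrm e/d)^{|S|}$. In particular, (A) holds.*

*Proof.* Give each vertex $x$ a set $D_x$ of allowed directions. Let $Z(D)$ count the perfect matchings that use an allowed direction at every vertex.

Fix a direction $i$ and classify these matchings by their set of edges in direction $i$. Each class is counted by a product of two factors, one for each half-cube. By Cauchy–Schwarz, $Z(D)^2\le Z(D^0)Z(D^1)$, where $D^b$ copies the sets of the half-cube $x_i=b$ to the other half. Doing this for every direction gives
$$Z(D)^{2n}\le\prod_xZ(D_x\text{ at every vertex}).$$

For $x\in V(S)$, allow only the direction of its edge in $S$. The corresponding factor is $1$. Allow all directions at the other vertices. We obtain $|\Omega[S]|\le|\Omega|^{1-|S|/n}$, and Theorem 2.1 finishes the proof. ∎

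**Lemma 5.2.** *For every $M$, we have $p_h\le d^{-0.49h}$ for $h\le12$ and $p_h\le d^{-5}$ for $h\ge12$. Moreover, (1) holds with $\ell=6\lceil3d\log d\rceil$.*

*Proof.* A subgraph of $Q_d$ with minimum degree $\delta$ has at least $2^\delta$ vertices. So a subgraph on at most $d^{13}$ vertices can be oriented with all out-degrees at most $13\log_2d$. Its adjacency matrix therefore has norm at most $2\sqrt{13d\log_2d}\le d^{0.51}$. Thus each of the first twelve steps from a vertex multiplies the Euclidean norm of the distribution by at most $d^{-0.49}$. This gives the bounds on $p_h$.

For (1), use norms with respect to the uniform probability measure on a side. Both $P$ and $P^{\mathsf T}$ are compositions of a relabelling with the operator $K$ that averages over neighbours. On a character indexed by a $j$-set of coordinates, $1-K^{\mathsf T}K$ has eigenvalue $4j(d-j)/d^2$.

Deleting a coordinate identifies a side with $\{0,1\}^{d-1}$. Averaged over the deleted coordinate, the character above has degree $2j(d-j)/d$. Gross's inequality [11] states that $\operatorname{Ent}(f^2)\le2\sum_\chi\deg(\chi)\hat f(\chi)^2$. Averaging it, and then using Jensen's inequality, gives for $f\ge0$ with mean $1$
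$$\|f\|_2^2-\|Kf\|_2^2\ge\frac{\operatorname{Ent}(f^2)}{d}\ge\frac{\|f\|_2^2\log\|f\|_2^2}{d}.$$
So each step multiplies $\log\|f\|_2^2$ by at most $1-1/d$. Starting from a point, where this quantity is $\log n\le d$, we have $\|f-1\|_2^2\le2d^{-2}$ after $3d\log d$ steps. Applying this from both ends and using Cauchy–Schwarz gives (1). ∎

Let $m(y)$ be the number of alternating $4$-cycles through the edge of $M$ at $y$. Call $M$ *typical* if $\sum_{y\sim x}m(y)\le d^{3/2}$ for every vertex $x$.

**Lemma 5.3.** *The matchings that are not typical have measure at most $\mathrm e^{-d^{3/2}}$. Fix $\alpha>0$. If $M$ is typical, $T\subseteq M\setminus\{uv\}$ is small and $|A|,|B|\ge\alpha d$, then the cycles in Lemma 2.3 have weight at least $|A||B|/2$. Consequently (B) holds.*

*Proof.* Fix $x$ and the edges of $M$ at the neighbours of $x$. There are at most $2^dd^d$ choices. At most $d^2$ edges are opposite to one of the fixed edges in a $4$-cycle. Any such edge not containing $x$ is counted at most twice in $\sum_{y\sim x}m(y)$, because two vertices have at most two common neighbours. So if the sum exceeds $d^{3/2}$, then $M$ contains $h=\lceil d^{3/2}/3\rceil$ of these edges. By Lemma 5.1, the total measure is at most
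$$2^dd^d\binom{d^2}{h}(\mathrm e/d)^h\le\mathrm e^{-d^{3/2}}.$$

From $x_i$, a walk leaves and returns in two steps with probability $m(x_i)/d^2$. For typical $M$, we may therefore take $\beta=O(d^{-3/2})$. Lemma 5.2 now gives
$$\theta=O\big((|T|+1)/d+\ell d^{-1.4}\big)=o(1).$$
Finally, Lemma 2.4 gives $\mu(T\cup\{e\})\le8\mu(T)/d+\mathrm e^{-d^{3/2}}$, which implies (B). ∎

### 5.2. Hiding a perfect matching

Fix an integer $k\ge4$. In this subsection, implied constants may depend on $k$.

Orient the edges with direction at most $d/2$ from $U$ to $U'$, and the others from $U'$ to $U$. At each vertex, partition the outgoing edges into *cells* with between $k$ and $2k$ edges. Every vertex has at least $d/(5k)$ cells, and a matching has at most one edge in each cell.

Let $W_0$ consist of a uniformly random pair of edges from each cell, chosen independently. Choose $M$ according to $\mu$, and let $W$ have the law of $W_0$ conditioned on containing $M$. Given $M$, the cells are still independent. Planting of this kind is used in [21], and the aim of keeping every edge in few perfect matchings goes back to [15].

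For $f\notin M$, put
$$\xi_f=\frac{\mathbf 1[f\in W]}{\Pr(f\in W\mid M)}.$$
Then $0\le\xi_f\le2k$. Given $M$, a product of distinct variables $\xi_f$ has mean at most $1$. For a cycle $\gamma$, let $\xi(\gamma)$ be the product of $\xi_f$ over its new edges. These edges lie in distinct cells. So, with $\widetilde M=M\triangle\gamma$,
$$\Pr(M,W)\,\xi(\gamma)=|\Omega|^{-1}\Pr\big(W_0=W\mid M\cup\widetilde M\subseteq W_0\big),$$
which is symmetric in $M$ and $\widetilde M$.

Fix an edge $e=uv$ with $u\in U$, and define two random variables.

- If $e\in M$, let $X$ be the sum of $\omega(\gamma)\xi(\gamma)$ over the cycles rooted at $u$. Otherwise let $X=0$.
- If $e\notin M$, let $Y$ be the same sum over the cycles with first edge $e$. Otherwise let $Y=0$.

Reversal of cycles gives
$$\mathbb E[X\mid W]=\mathbb E[Y\mid W].\tag{2}$$
We show that $X$ has order at least $d^2$ when $e\in M$, and that $Y$ is much smaller. Put $\Lambda=4k^2$.

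**Lemma 5.4.** *Let $Z$ be a set of at most $d^3$ edges with maximum degree at most $d/(26\Lambda)$. Run the walk with matrix $P$ or $P^{\mathsf T}$ for at most $\ell$ steps, from any initial distribution. Let $N$ count the steps that use an edge of $Z$. Then*
$$\mathbb E\Lambda^N\le2\qquad\text{and}\qquad\mathbb E[\Lambda^N;N\ge1]\le2\Lambda\Pr(N\ge1).$$

*Proof.* By Lemma 5.2, the expected number of visits to any set of $d^3$ vertices is at most $13$. So $\mathbb EN\le1/(2\Lambda)$ from every starting point. The Markov property gives $\mathbb E\binom Nh\le(2\Lambda)^{-h}$. Expanding $\Lambda^N=(1+(\Lambda-1))^N$ gives the first bound. Restarting the walk after the first such step gives the second. ∎

**Lemma 5.5.** *Let $s=\lfloor d/(26\Lambda)\rfloor$. For every $M$, we have $\mathbb E[Y^s\mid M]\le(16k^2d)^s$.*

*Proof.* We have
$$\mathbb E\big[\xi(\gamma_1)\cdots\xi(\gamma_s)\mid M\big]\le\prod_i(2k)^{n_i},$$
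where $n_i$ counts the new edges of $\gamma_i$ in the set $Z$ of new edges of $\gamma_1,\dots,\gamma_{i-1}$. This set satisfies the hypothesis of Lemma 5.4. It therefore suffices to show that $\sum\omega(\gamma_i)(2k)^{n_i}\le16k^2d$ when the earlier cycles are fixed.

Fix the last edge of $\gamma_i$, in at most $d$ ways. The first and last edges contribute a factor of at most $4k^2$. Let $N_1$ and $N_2$ count the uses of $Z$ in the two halves of the inner walk. Then $(2k)^{N_1+N_2}\le(\Lambda^{N_1}+\Lambda^{N_2})/2$. By $(*)$ and Lemma 5.4, this has $\nu$-integral at most $4$. ∎

**Lemma 5.6.** *If $M$ is typical and $e\in M$, then $\Pr(X<d^2/(100k^2)\mid M)\le\mathrm e^{-d^{3/2}}$.*

*Proof.* Condition also on the cells at $u$ and at $v$. Let $A$ and $B$ be the edges of $W\setminus M$ in the cells at $u$ and at $v$ respectively. Then $|A|,|B|\ge d/(5k)$, and $\xi_f\geq1$ on $A\cup B$. Inner edges lie in other cells. Thus $X\ge|A||B|X'$, where
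$$X'=\sum_\gamma\frac{\omega(\gamma)}{|A||B|}\prod_{f\text{ inner}}\xi_f$$
and the sum is over cycles with first edge in $A$ and last edge in $B$. Lemma 5.3 gives $\mathbb EX'\ge1/2$.

With the other cells fixed, $X'$ is an affine function of the indicators in one cell, with nonnegative coefficients. These indicators are negatively associated [14]. So for $z\geq 0$, making them independent with the same means can only increase $\mathbb E\mathrm e^{-zX'}$. We do this in every cell.

We now follow Janson [13]. Write $X'=\sum c_\gamma I_\gamma$, where $I_\gamma$ indicates that all inner edges of $\gamma$ are present. Let $\Delta$ be the sum of $c_\gamma c_{\gamma'}\mathbb EI_\gamma I_{\gamma'}$ over ordered pairs sharing an inner edge. Harris's inequality and $\mathrm e^{-y}\ge1-y$ give
$$-\frac{\mathrm d}{\mathrm dz}\log\mathbb E\mathrm e^{-zX'}\ge\mathbb EX'-z\Delta .$$
Integrating and applying Markov's inequality, we get $\Pr(X'\le1/4)\le\exp(-1/(32\Delta))$ for the original variables. It remains to show that $\Delta=O(d^{-2})$.

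Let $\phi(f)$ and $\psi(f)$ be the expected numbers of uses of $f$ in $\ell/2$ steps of the forward and backward walks. Fix $\gamma'$, and let $Z$ be its set of inner edges. With $N_1$ and $N_2$ as before,
$$(2k)^{N_1+N_2}\mathbf 1[N_1+N_2\ge1]\le\sum_{i=1,2}\Lambda^{N_i}\mathbf 1[N_i\ge1].$$
By $(*)$ and Lemma 5.4, the $\nu$-integral of this is $O(\sum_{f\in Z}(\phi(f)+\psi(f)))$. Also, the walks using $f$ have $\nu$-mass at most $2(\phi(f)+\psi(f))$. Summing over $\gamma'$ gives
$$\Delta=O\Big(\sum_f(\phi(f)+\psi(f))^2\Big).$$

Let $g(x)$ be the expected number of visits of the forward walk to $x$. Its distribution has Euclidean norm at most $|A|^{-1/2}$ at all times, and at most $d^{-5/2}$ from time $12$ on. Hence $\sum_xg(x)^2=O(1/d)$, and so
$$\sum_f\phi(f)^2\le d^{-1}\sum_xg(x)^2=O(d^{-2}).$$
The same argument applies to $\psi$. ∎

**Lemma 5.7.** *For each edge $e$, with probability at least $1-\mathrm e^{-3d}$ we have $\Pr(e\in M\mid W)\le1/k$.*

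*Proof.* By Lemma 5.5 and the inequalities of Jensen and Markov, $\mathbb E[Y\mid W]\le d^{3/2}$ except with probability $(16k^2/\sqrt d)^s$.

Let $\mathcal E$ be the event that $e\in M$ and $X<d^2/(100k^2)$. By Lemmas 5.3 and 5.6, $\Pr(\mathcal E\mid W)\le d^{-1/2}$ except with probability $2\sqrt d\,\mathrm e^{-d^{3/2}}$.

The two exceptional probabilities sum to less than $\mathrm e^{-3d}$. Outside these exceptions, (2) gives
$$\Pr(e\in M\mid W)\le(100k^2+1)d^{-1/2}\le1/k.\qquad∎$$

### 5.3. Disjoint matchings

**Theorem 5.8.** *Condition (C) holds with $\eta=1$.*

*Proof.* Say that a set of edges *blocks* if it meets every member of $\mathcal R$. Put $L=\lceil2^{13}\tau\rceil$, $p=2^{-L}$ and $k=4/p$. Since $M\subseteq W$, it suffices to bound the probability that $W$ blocks.

First let $W'$ contain each edge independently with probability $p$. Replace each edge by $L$ copies, and replace each member of $\mathcal R$ by all its lifts. The resulting family is $rL$-spread. Choose a uniformly random set of copies, and put an edge into $W'$ when none of its copies is chosen. Theorem 2.2 shows that $W'$ blocks with probability at most $2^{-3d}$.

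Now take $W'$ independent of $(M,W)$, order the cells, and replace $W'$ by $W$ one cell at a time. Consider the replacement in a cell $\Gamma$. Condition on the part $W_<$ of $W$ in the earlier cells, and on the part of $W'$ in the later cells.

Each member of $\mathcal R$ has at most one edge in $\Gamma$. So either blocking is already impossible, or there is a set $Z\subseteq\Gamma$ such that blocking occurs exactly when all of $Z$ is present. For $W'$, this has probability $p^{|Z|}$.

Suppose that $\Pr(e\in M\mid W_<)\le2/k$ for all $e\in\Gamma$. We claim that
$$\Pr(Z\subseteq W\mid W_<)\le p^{|Z|}.$$
For $|Z|=1$, the left side is at most $2/k+2/k=p$. For $|Z|=2$, it is at most
$$\frac4k\cdot\frac1{k-1}+\frac2{k(k-1)}\le p^2.$$
For $|Z|\ge3$ it is zero, and the case $Z=\emptyset$ is trivial. So under this supposition, the replacement does not increase the probability of blocking.

By Lemma 5.7 and Markov's inequality, the supposition fails at a given edge with probability at most $k\mathrm e^{-3d}$. Hence $W$ blocks with probability at most $2^{-3d}+ndk\,\mathrm e^{-3d}\le\mathrm e^{-d}$. ∎

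### 5.4. Removing common edges

We treat ordinary and nearly parallel matchings separately.

**Lemma 5.9.**

(a) *Condition (D) holds.*

(b) *Let $M^*,M\in\Omega$, and suppose that $M^*\cap M\subseteq T\subseteq M$ with $|T|\le2d/\log d$. Then at least $d^{0.4n}$ members of $\Omega[T]$ meet $M^*$ only inside $T$.*

*Proof.* (a) Let $M^*$ be ordinary and put $H=Q_d-M^*$. We first bound the spectral gap of $H$. For a spanning subgraph $F$ of the cube, write $\mathcal D_F(g)=\sum_{xy\in F}(g(x)-g(y))^2$, and use Euclidean norms. Let $g=g_1+g_2$ have mean zero, where $g_1$ is its linear part. Since $\mathcal D_{M^*}(g)\le2\|g\|^2$,
$$\mathcal D_H(g)\ge\mathcal D_{Q_d}(g_2)-2\|g_2\|^2\ge\tfrac12\mathcal D_{Q_d}(g_2)\ge2\|g_2\|^2.$$
Since $H$ retains a quarter of the edges in each direction,
$$\tfrac12\|g_1\|^2\le\mathcal D_H(g_1)\le2\mathcal D_H(g)+2\mathcal D_{Q_d}(g_2)\le6\mathcal D_H(g).$$
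Thus the second largest eigenvalue of $H$ is at most $d-1-1/13$.

Let $M\in\mathcal N_{j+1}\setminus\mathcal N_j$ have witness $M^*$, and let $u\in U$ be an end of an edge of $(M\cap M^*)\setminus T$. Run the alternating walk of $M$ using only edges of $H$. Its $h$-step transition probabilities are:

- at most $1/(d-1)$ for $h\ge1$;
- at most $d^{-5}$ for $h\ge12$, by Lemma 5.2;
- between $1/(2n)$ and $3/(2n)$ for $h\ge13d^2$, by the spectral gap.

Put $\ell'=26d^2$. The probability that the walk from $u$ visits $V(T)$ and is at $u$ at time $\ell'$ is at most
$$\frac3n\Big(\frac{12|T|}{d-1}+\ell'|T|d^{-5}\Big)=o(1/n).$$
So with probability at least $1/(4n)$, the walk returns to $u$ within $\ell'$ steps and avoids $V(T)$. Stop at the first return and erase loops. The first step was not a pause, so we obtain a cycle $\gamma$ rooted at $u$ with $M\triangle\gamma\in\mathcal N_j$.

The closed walks of length at most $\ell'$ at any vertex, including the empty walk, have total probability at most $1+14/d$. A given cycle with $h(\gamma)\le\ell'$ new edges therefore arises with probability at most $\mathrm e^{364d}(d-1)^{-h(\gamma)}$. Hence, summing over the cycles that arise,
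$$\sum_\gamma(d-1)^{-h(\gamma)}\ge\frac{\mathrm e^{-364d}}{4n}.$$
For any one matching, the same sum over all cycles with at most $\ell'$ new edges is at most $n\ell'$. Reversing the cycles gives
$$|\mathcal N_{j+1}|\le\big(1+4n^2\ell'\mathrm e^{364d}\big)|\mathcal N_j|\le\mathrm e^{400d}|\mathcal N_j|.$$

(b) Give each edge $f$ of $Q_d-M^*$ the weight $x_f=1/(d-1)$, and give the edges of $M^*$ weight $0$. Regard $\mathbf 1_M-x$ as a circulation, by directing its positive edges from $U$ to $U'$ and its negative edges from $U'$ to $U$. Subtract flow along directed cycles that avoid $V(T)$ until none remains. Call the resulting signed weighting $z$, and put $b=x+z$.

Then $b$ is nonnegative and has sum $1$ at each vertex. It agrees with $\mathbf 1_M$ on all edges meeting $V(T)$, and it vanishes on $M^*\setminus T$.

Order the vertices outside $V(T)$ so that the flow $z$ between them goes forward. The flow through any vertex is at most $1$. So the flow across each of the fewer than $2n$ cuts of this order is at most $2|T|$.

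Call $v\in U'\setminus V(T)$ *heavy* if the flow through it is at least $1/2$. Each edge leaving $v$ carries at most $1/(d-1)$. So a heavy vertex sends at least $1/4$ of a unit across at least $d/8$ cuts. There are therefore only $O(n|T|/d)=o(n)$ heavy vertices.

At each other vertex of $U'\setminus V(T)$, the edges outside $M$ have total $b$-weight at least $1/2-o(1)$, and each has weight at most $1/(d-1)$. By Theorem 2.1, the support of $b$ has at least $d^{(1/2-o(1))n}$ perfect matchings. ∎

We can now prove the main theorem.

**Theorem 5.10.** *There is an absolute constant $c>0$ such that the following holds for all sufficiently large $d$.*

1. *An intersecting family of perfect matchings of $Q_d$ has at most $|\Omega|/d$ members. Equality holds only for the family of all perfect matchings through one edge.*
2. *If $1\le t\le cd/\log d$, then every largest $t$-intersecting family $\mathcal F$ contains a canonical family $\Omega[T]$ with $|T|=t$, and all its other members are nearly parallel. In particular, $|\mathcal F|$ exceeds the size of a largest canonical family by at most $|\Omega|^{1/3}$.*

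*Proof.* Conditions (A)–(D) hold by Lemmas 5.1, 5.3 and 5.9(a) and Theorem 5.8. Let $\mathcal F$ be a largest $t$-intersecting family, and take $T$ and $\mathcal B$ from Theorem 3.1. Since $|\mathcal F|\ge|\Omega[T]|$,
$$2|\mathcal B|\le|\Omega[T]\setminus\mathcal F|\le|\mathcal B|+d^{0.3n}.$$
Hence $|\Omega[T]\setminus\mathcal F|\le2d^{0.3n}$.

Suppose that some $M^*\in\mathcal F$ and $M\in\Omega[T]$ share fewer than $t$ edges. Apply Lemma 5.9(b) to the set $T\cup(M^*\cap M)$. It gives $d^{0.4n}$ members of $\Omega[T]$ that share fewer than $t$ edges with $M^*$, which is impossible. So $\mathcal F\cup\Omega[T]$ is $t$-intersecting, and maximality gives $\mathcal F\supseteq\Omega[T]$. Theorem 3.1 now forces $\mathcal B=\emptyset$. Since $d^{0.3n}\le|\Omega|^{1/3}$, this proves part 2.

Let $t=1$ and $T=\{e\}$. If $e\notin M^*$, then the regular bipartite graph $Q_d-M^*$ has a perfect matching through $e$, so $M^*\notin\mathcal F$. Thus $\mathcal F=\Omega[\{e\}]$. Its size is $|\Omega|/d$ because $Q_d$ is edge-transitive. ∎

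## 6. Further Work

Our first question concerns the exceptional members in part 2 of Theorem 5.10. For $t\ge2$, a canonical family in $Q_d$ need not be maximal. Let $T$ consist of two edges in different directions, one of them in direction $i$. Every perfect matching has an even number of edges in direction $i$. So the matching formed by all edges in direction $i$ shares at least two edges with every member of $\Omega[T]$. Which matchings $T$ give the largest families, and do exceptional members occur for them? We have not decided this.

It would also be interesting to remove the factor $\log d$ from the range of $t$ in both theorems, and to know whether Theorem 4.4 holds for expanders of large constant degree.

Finally, our proof needs $d$ to be very large, and uniqueness does fail in small dimension. The cube $Q_3$ has nine perfect matchings and twenty intersecting families of the maximum size three, of which only twelve are canonical. We expect the bound itself to have no exceptions.

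**Conjecture 6.1.** *For every $d$, an intersecting family contains at most a fraction $1/d$ of the perfect matchings of $Q_d$.*
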